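\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Sb}{\mathbb S}
\newcommand{\nd}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A Short Proof of the Spherical Maximal Theorem
on the Free Two-step Nilpotent Lie Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Fischer's $L^p$-inequality for the maximal
function over Kor\'anyi spheres in the free two-step nilpotent Lie group.
The proof rests on one pointwise estimate and uses no representation
theory. It applies to every two-step stratified group whose second layer
has dimension $z\geq 3$, and it gives the larger range $p>z/(z-1)$.
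\end{abstract}

\paragraph{Key words.}
Kor\'anyi sphere, maximal functions, two-step groups, slicing,
method of rotations.


\section{Introduction}

The plan of this note is the following.
We first review earlier work on maximal averages over spheres,
and state the result.
Section~\ref{sec_def} fixes the notation and introduces two auxiliary
maximal functions, one along horizontal lines and one over Euclidean
spheres in the centre.

Section~\ref{sec_proof} contains the whole argument on the group,
granting the Euclidean spherical maximal theorem.
That theorem is classical, but we prove it too
(Section~\ref{sec_eucl}), so that the note is complete.

\subsection{Earlier work on spherical maximal functions}

\paragraph{In Euclidean space.}
The maximal function over the spheres of $\Rb^d$ is bounded on $L^p$
exactly when $p>d/(d-1)$.
This is due to Stein \cite{stein76} for $d\geq 3$,
and to Bourgain \cite{bourgain} for $d=2$.
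Stein used an analytic family of operators;
Rubio de Francia \cite{rubio} later gave a proof by dyadic decomposition.

\paragraph{In Heisenberg groups.}
Cowling \cite{cowling} extended Stein's theorem to Kor\'anyi spheres,
and Srivastava \cite{srivastava} obtained $L^p$-improving estimates
for the corresponding local maximal function.

\paragraph{In other nilpotent groups.}
Schmidt treated hypersurfaces with non-vanishing rotational curvature,
among them the Kor\'anyi spheres of groups of Heisenberg type
(we rely on the account of his work in \cite[\S1.1]{fischer}).
For spheres lying in the horizontal layer, see M\"uller and Seeger
\cite{muller_seeger} and Ryu and Seeger \cite{ryu_seeger}.
For lacunary radii, see Govindan Sheri, Hickman and Wright \cite{ghw}.

On the free two-step group $N_v$ with $v\geq 3$ generators,
the curvature hypothesis fails for the Kor\'anyi sphere.
Fischer \cite{fischer} nevertheless proved a maximal theorem for
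$v\geq4$ (Corollary~\ref{cor_fischer} below).
Her proof combines complex interpolation with square functions of higher
order. She estimates these through the Plancherel formula of $N_v$,
the spherical functions of $(N_v,O(v))$, and bounds for Laguerre and
Bessel functions. We know of no other proof in the literature.

\subsection{The main result}

Let $N$ be a two-step stratified group, with layers of dimensions $v$
and $z$, and let $\Ac$ be its Kor\'anyi spherical maximal function
(see Section~\ref{sec_def}).

\begin{thm}
\label{thm_main}
If $z\geq 3$ and $z/(z-1)<p\leq\infty$, there is a constant
$C=C(v,z,p)$ such that
$$
\nd{\Ac f}_{L^p(N)}\leq C\nd{f}_{L^p(N)}
\qquad\mbox{for all } f\in C_c(N).
$$
\end{thm}

This contains the main theorem of \cite{fischer}:

\begin{cor}
\label{cor_fischer}
Let $v\geq 4$, and let $h$ be the greatest integer strictly below
$v(v-1)/4-1$. Then $\Ac$ is bounded on $L^p(N_v)$
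for $2h/(2h-1)<p\leq\infty$.
\end{cor}

Indeed, for $N_v$ we have $z=v(v-1)/2\geq 6$, so that $2\leq 2h<z-2$.
As $x\mapsto x/(x-1)$ decreases on $(1,\infty)$,
it follows that $z/(z-1)<2h/(2h-1)$.
Thus the range is strictly larger for every $v\geq4$;
on $N_4$ it is $p>6/5$ instead of $p>2$.
The group $N_3$ is also covered, with $p>3/2$.
We do not claim that these ranges are optimal.

The proof has three steps.
\begin{itemize}
\item[(i)] Above each horizontal vector, the Kor\'anyi sphere is a
Euclidean sphere in the second layer. This layer is central,
so the average over that slice is an ordinary spherical mean in $\Rb^z$.
\item[(ii)] The remaining integration is over a horizontal ball,
against a bounded density. In polar coordinates it is an integration
along one-parameter subgroups.
\item[(iii)] Along a one-parameter subgroup, the one-dimensional
Hardy--Littlewood theorem applies.
\end{itemize}

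These devices come from elsewhere.
Step (i) is modelled on the slicing argument of Jeong and Lee
\cite{jeong_lee} for bilinear spherical means, which Ghosh and Singh
\cite{ghosh_singh} adapted to bilinear Kor\'anyi means on the Heisenberg
group. On that group, the maximal function over \emph{balls} has been
dominated by the composition of a central and a horizontal maximal
function; see Zienkiewicz \cite{zienkiewicz} and Ganguly and Ghosh
\cite{ganguly_ghosh}.
Steps (ii) and (iii) are the method of rotations of Calder\'on and
Zygmund \cite{calderon_zygmund}.
What we add is the observation that the curvature of the central slices
alone suffices for Fischer's theorem.


\section{Definitions and Notations}
\label{sec_def}

Throughout, $z\geq 3$, and $C$ denotes a constant
depending only on the dimensions and on $p$.

\subsection{Two-step groups}

In exponential coordinates, with a Euclidean structure on each layer,
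$N$ is $\Rb^v\times\Rb^z$ with the product
$$
(X,A)(X',A')=\big(X+X',\,A+A'+\tfrac12[X,X']\big),
$$
where $[\cdot,\cdot]:\Rb^v\times\Rb^v\to\Rb^z$ is bilinear and
skew-symmetric.
The free group $N_v$ corresponds to $\Rb^z=\Lambda^2\Rb^v$ and
$[X,X']=X\wedge X'$.
Lebesgue measure $dn=dX\,dA$ is a Haar measure.
The dilations, the Kor\'anyi norm and the homogeneous dimension are
$$
r.(X,A)=(rX,r^2A),\qquad
|(X,A)|=(|X|^4+|A|^2)^{1/4},\qquad Q=v+2z.
$$

\subsection{The measure on the Kor\'anyi sphere}

We write $d\omega$ and $d\sigma(\theta)$ for the surface measures of the
unit spheres $\Sb^{v-1}\subset\Rb^v$ and $\Sb^{z-1}\subset\Rb^z$.
The measure $\mu$ on $\{|m|=1\}$ is defined by the polar decomposition
$$
\int_N F(n)\,dn=\int_0^\infty\!\!\int F(r.m)\,d\mu(m)\,r^{Q-1}dr .
$$
To compute it, write $X=a\omega$ and $A=b\theta$, so that
$dn=a^{v-1}b^{z-1}\,da\,db\,d\omega\,d\sigma(\theta)$.
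The substitution $(a,b)=(rt,\,r^2\sqrt{1-t^4})$, with $r>0$ and $0<t<1$,
has Jacobian $2r^2/\sqrt{1-t^4}$ in absolute value. Hence
\begin{equation}
\label{eq_mu}
\int F\,d\mu
=2\int_{\Sb^{v-1}}\int_0^1\int_{\Sb^{z-1}}
F\big(t\omega,\sqrt{1-t^4}\,\theta\big)\,d\sigma(\theta)\,w(t)\,dt\,d\omega,
\end{equation}
where $w(t)=t^{v-1}(1-t^4)^{(z-2)/2}$.
Up to normalization, this is the formula for $\mu$ in
\cite[\S2.2]{fischer}. Note that $0\leq w\leq 1$.

\subsection{Maximal functions}

Let $\mu_r$ be the image of $\mu$ under the dilation by $r$.
Since $\mu$ is invariant under $m\mapsto m^{-1}=-m$,
the \emph{spherical maximal function} of $f\in C_c(N)$ is
$$
\Ac f(n)=\sup_{r>0}|f*\mu_r(n)|
=\sup_{r>0}\Big|\int f\big(n\,(r.m)\big)\,d\mu(m)\Big| .
$$
(Convolution on the other side leads to the same inequalities,
by the change of variable $n\mapsto n^{-1}$.)

For $\omega\in\Sb^{v-1}$ and $g$ continuous on $N$,
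the \emph{maximal function in the direction} $\omega$ is
$$
\Mc_\omega g(n)=\sup_{r>0}\int_0^1\big|g\big(n\,(rt\omega,0)\big)\big|\,dt .
$$
We denote by $M$ the centred Hardy--Littlewood maximal function of a
Euclidean space. It is of weak type $(1,1)$ and bounded on $L^p$ for
$p>1$ \cite[\S2.1]{grafakos}.

\subsection{Spheres in the centre}

For $g\in C_c(\Rb^z)$ and $x\in\Rb^z$, let
$$
Sg(x)=\sup_{s>0}\Big|\int_{\Sb^{z-1}}g(x+s\theta)\,d\sigma(\theta)\Big| .
$$
The following theorem of Stein \cite{stein76} is proved in
Section~\ref{sec_eucl}.

\begin{thm}
\label{thm_stein}
If $z/(z-1)<p<\infty$, then
$\nd{Sg}_{L^p(\Rb^z)}\leq C\nd{g}_{L^p(\Rb^z)}$ for all $g\in C_c(\Rb^z)$.
\end{thm}

The \emph{central maximal function} of $f\in C_c(N)$ is
$$
\Sc f(n)=\sup_{s>0}\int_{\Sb^{z-1}}\big|f\big(n\,(0,s\theta)\big)\big|\,d\sigma(\theta).
$$
Because $(X,A)(0,s\theta)=(X,A+s\theta)$, we have
\begin{equation}
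\label{eq_central}
\Sc f(X,A)=S\big(|f(X,\cdot)|\big)(A).
\end{equation}
As $f$ is bounded and uniformly continuous on $\Rb^{v+z}$, so is $\Sc f$.
Therefore $(n,\omega)\mapsto\Mc_\omega(\Sc f)(n)$ is a supremum of
continuous functions, and in particular it is measurable.


\section{Proof of the $L^p$-inequalities for $\Ac$}
\label{sec_proof}

In this section we deduce Theorem~\ref{thm_main} from
Theorem~\ref{thm_stein}.

\subsection{A pointwise estimate}

\begin{prop}
\label{prop_pointwise}
For $f\in C_c(N)$ and $n\in N$,
$$
\Ac f(n)\leq 2\int_{\Sb^{v-1}}\Mc_\omega(\Sc f)(n)\,d\omega .
$$
\end{prop}

\begin{proof}
By the group law,
$$
r.\big(t\omega,\sqrt{1-t^4}\,\theta\big)=(rt\omega,0)\,(0,s\theta),
\qquad s=r^2\sqrt{1-t^4}.
$$
Apply \eqref{eq_mu} to $F(m)=|f(n\,(r.m))|$.
The integral in $\theta$ is at most $\Sc f(n\,(rt\omega,0))$,
and $w\leq 1$. So, for every $r>0$,
$$
|f*\mu_r(n)|
\leq 2\int_{\Sb^{v-1}}\int_0^1\Sc f\big(n\,(rt\omega,0)\big)\,dt\,d\omega
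\leq 2\int_{\Sb^{v-1}}\Mc_\omega(\Sc f)(n)\,d\omega .
$$
\end{proof}

\subsection{$L^p$-inequalities along horizontal lines}

\begin{lem}
\label{lem_lines}
If $1<p<\infty$ and $g$ is continuous, then
$\nd{\Mc_\omega g}_{L^p(N)}\leq C\nd{g}_{L^p(N)}$,
with $C$ independent of $\omega$.
\end{lem}

\begin{proof}
For $Y\in\omega^\perp\subset\Rb^v$, $B\in\Rb^z$ and $s\in\Rb$, put
$$
\Phi(Y,B,s)=(Y,B)(s\omega,0)=\big(Y+s\omega,\,B+\tfrac s2[Y,\omega]\big).
$$
The map $(Y,s)\mapsto Y+s\omega$ is an isometry onto $\Rb^v$,
and for fixed $(Y,s)$ the variable $B$ is only translated.
So $\Phi$ is a bijection onto $N$ which preserves Lebesgue measure.
Since $[\omega,\omega]=0$, we have
$\Phi(Y,B,s)(u\omega,0)=\Phi(Y,B,s+u)$.
Writing $g_{Y,B}(s)=g(\Phi(Y,B,s))$, we obtain
$$
\Mc_\omega g\big(\Phi(Y,B,s)\big)
=\sup_{r>0}\frac1r\int_0^r|g_{Y,B}(s+u)|\,du
\leq 2\,Mg_{Y,B}(s).
$$
Take $p$-th powers, integrate in $s$ using the Hardy--Littlewood theorem
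on $\Rb$, and then integrate in $(Y,B)$.
\end{proof}

\subsection{Conclusion}

The case $p=\infty$ holds because $\mu$ is finite.
Let $z/(z-1)<p<\infty$.
By \eqref{eq_central}, Theorem~\ref{thm_stein} for each fixed $X$,
and integration in $X$, we have
$\nd{\Sc f}_{L^p(N)}\leq C\nd{f}_{L^p(N)}$.
Proposition~\ref{prop_pointwise}, Minkowski's inequality and
Lemma~\ref{lem_lines} now give
$$
\nd{\Ac f}_{L^p}
\leq 2\int_{\Sb^{v-1}}\nd{\Mc_\omega(\Sc f)}_{L^p}d\omega
\leq C\nd{\Sc f}_{L^p}
\leq C\nd{f}_{L^p}.
$$
This proves Theorem~\ref{thm_main}. \hfill$\square$


\section{The Euclidean Maximal Function}
\label{sec_eucl}

It remains to prove Theorem~\ref{thm_stein}.
Nothing in this section is new: it is the dyadic argument of
Rubio de Francia \cite{rubio} (see also \cite[\S6.5]{grafakos}).
All norms are taken on $\Rb^z$, and
$\hat g(\xi)=\int g(x)e^{-2\pi i x\cdot\xi}dx$.
Besides the theorems of Plancherel, Hardy--Littlewood and Marcinkiewicz,
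we use only the standard decay estimate
\begin{equation}
\label{eq_decay}
|\hat\sigma(\xi)|+|\nabla\hat\sigma(\xi)|\leq C(1+|\xi|)^{-(z-1)/2}
\end{equation}
(\cite[VIII \S3]{stein_book}, applied to the measures
$d\sigma(\theta)$ and $\theta_i\,d\sigma(\theta)$).

\subsection{Dyadic decomposition}

For a function $k$ on $\Rb^z$ write $k_s(x)=s^{-z}k(x/s)$,
and let $\sigma_s$ be the image of $\sigma$ under $\theta\mapsto s\theta$.
Fix a Schwartz function $\phi$ with $\hat\phi(\xi)=1$ for $|\xi|\leq1$
and $\hat\phi(\xi)=0$ for $|\xi|\geq 2$. Set
$$
\psi^0=\phi,\qquad
\psi^j=\phi_{2^{-j}}-\phi_{2^{1-j}}\quad(j\geq1),
$$
and define the Schwartz functions $k^j$ and the sublinear operators $T_j$ by
$$
k^j=\sigma*\psi^j,\qquad T_jg=\sup_{s>0}|g*k^j_s| .
$$
For $g\in C_c(\Rb^z)$, the sums
$\sum_{j\leq J}g*k^j_s=(g*\sigma_s)*\phi_{2^{-J}s}$
converge pointwise to $g*\sigma_s$ as $J\to\infty$.
Hence $Sg\leq\sum_{j\geq0}T_jg$.

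\begin{lem}
\label{lem_pieces}
With constants independent of $j$, we have:
\begin{itemize}
\item[a)] $\nd{T_jg}_{L^\infty}\leq C\nd{g}_{L^\infty}$ and
$T_jg\leq C2^jMg$, for $j\geq0$;
\item[b)] $\nd{T_jg}_{L^2}\leq C2^{-j(z-2)/2}\nd{g}_{L^2}$, for $j\geq1$.
\end{itemize}
\end{lem}

The lemma implies Theorem~\ref{thm_stein}.
By a), $T_0$ is bounded on $L^p$ for all $p>1$,
and $T_j$ is of weak type $(1,1)$ with constant $C2^j$.
For $j\geq1$, Marcinkiewicz interpolation \cite[\S1.3]{grafakos}
with b) bounds the norm of $T_j$ on $L^p$ by
$$
\begin{cases}
C\,2^{j(2/p-1)}\,2^{-j(z-2)(1-1/p)}=C\,2^{-j(z-1-z/p)}
&\mbox{if } 1<p\leq2,\\[2pt]
C\,2^{-j(z-2)/p}&\mbox{if } 2\leq p<\infty.
\end{cases}
$$
As $z\geq3$, these bounds are summable in $j$ when $z/(z-1)<p<\infty$.

\subsection{Proof of Lemma~\ref{lem_pieces}}

\paragraph{Part a).}
We have $|\psi^j(x)|\leq C2^{jz}(1+2^j|x|)^{-z-1}$.
Thus $\nd{k^j}_{L^1}\leq C$, which gives the $L^\infty$-bound.
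We claim that
\begin{equation}
\label{eq_kernel}
|k^j(x)|\leq C2^j(1+|x|)^{-z-1}.
\end{equation}
For $|x|\geq2$ this follows from $|x-\theta|\geq|x|/2$,
$\theta\in\Sb^{z-1}$.
For $|x|\leq 2$, note that any ball of radius $\rho$ has
$\sigma$-measure at most $C\rho^{z-1}$.
Splitting the sphere into the sets where
$2^l\leq1+2^j|x-\theta|<2^{l+1}$, we get
$$
|k^j(x)|\leq C\sum_{l\geq0}2^{jz}\,2^{-l(z+1)}\,2^{(l-j)(z-1)}\leq C2^j .
$$
This proves \eqref{eq_kernel}. Consequently, for every $s>0$,
$$
|g*k^j_s(x)|
\leq C2^j\sum_{l\geq0}2^{-l}\,(2^ls)^{-z}\int_{|y|\leq2^ls}|g(x-y)|\,dy
\leq C2^jMg(x).
$$

\paragraph{Part b).}
Let $g\in L^2$ and $F(s,x)=g*k^j_s(x)$.
This function is smooth in $s>0$, and
$|F(s,x)|\leq s^{-z/2}\nd{g}_{L^2}\|k^j\|_{L^2}\to0$ as $s\to\infty$.
Therefore
$$
T_jg(x)^2\leq2\int_0^\infty|F|\,|\partial_sF|\,ds
\leq\int_0^\infty\big(2^j|F|^2+2^{-j}|s\,\partial_sF|^2\big)\frac{ds}s .
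$$
Let $m_j$ be the Fourier transform of $k^j$.
Integrating in $x$ and using Plancherel's theorem, we find that
$\nd{T_jg}_{L^2}^2$ is at most
$$
\int_{\Rb^z}|\hat g(\xi)|^2\int_0^\infty
\big(2^j|m_j(s\xi)|^2+2^{-j}|s\xi\cdot(\nabla m_j)(s\xi)|^2\big)
\frac{ds}s\,d\xi .
$$
Now $m_j(\xi)=\hat\sigma(\xi)\big(\hat\phi(2^{-j}\xi)-\hat\phi(2^{1-j}\xi)\big)$
is supported where $2^{j-1}\leq|\xi|\leq2^{j+1}$,
and $|m_j|+|\nabla m_j|\leq C2^{-j(z-1)/2}$ by \eqref{eq_decay}.
For each $\xi\neq0$, the inner integrand is thus at most
$C2^j2^{-j(z-1)}$, and it vanishes outside an interval of
$ds/s$-measure $\log4$.
Hence $\nd{T_jg}_{L^2}^2\leq C2^{-j(z-2)}\nd{g}_{L^2}^2$.
\hfill$\square$


\end{document}
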